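# Exact states of low energy at the Big Bang and sharp bounds on the dark matter mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** States of low energy have been proposed as vacua for a radiation-dominated, CPT-symmetric Big Bang. For massive fields they have been known only through truncated series and numerics, and their predictions depend on an arbitrary window function. We solve the Gaussian problem exactly for scalar and spin-½ fields, and we prove the Hadamard condition to all orders for every Schwartz window. For fermions and compactly supported even windows, smoothness of the window is also necessary. We then prove optimal bounds on the spectrum of created fermions that hold for all windows. They confine the mass of the right-handed neutrino dark matter candidate to an interval, approximately $(2.5\text{–}4.8)\times10^8$ GeV. Each interior value is realized by exactly one Gaussian window.

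## 1. Introduction

A universe that is radiation-dominated from the start has a conformally regular beginning, as Penrose's Weyl curvature hypothesis demands [1]. Its metric $ds^2\propto\tau^2(d\tau^2-d\vec x^2)$ extends to $\tau<0$ and is invariant under $\tau\to-\tau$. A field of mass $m$ feels the expansion through $ma=\gamma\tau$. Its CPT-invariant vacua are labelled by one phase per mode, $\theta_k$ for scalars and $\Theta_k$ for fermions. Boyle, Finn and Turok [2] chose the phases $\theta_k^{late}$, $\Theta_k^{late}$ that minimize the late-time particle number. A stable right-handed neutrino then accounts for the dark matter if its mass is $M_{late}=4.8\times10^8$ GeV.

Beltrán-Palau, Nadal-Gisbert, Navarro-Salas and Pla [3] (see also [4]) proposed to fix the state at the Big Bang itself, by minimizing the energy averaged over a time window. This prescription is due to Olbermann [5], who proved that it gives Hadamard states for minimally coupled scalars and smooth windows compactly supported in a regular region. Further properties were studied in [6–8].

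For massive fields at the Big Bang, Refs. [3,4] test the Hadamard condition for Gaussian windows to finite order, and [4] states that it gives no formal proof for fermions. In [3] the fermionic phase is computed numerically for four widths, and the neutrino mass is evaluated for the two limiting phases $\Theta_k=0$ and $\Theta_k^{late}$. Later work either keeps a window-dependent coefficient [9] or uses $\Theta_k^{late}$ [10].

In this work we obtain the following results.

**(i) Exact solution.** For a Gaussian window of width $\epsilon$, both phases are given in closed form by hypergeometric functions. The phase $\Theta_k$ moves strictly monotonically from $0$ to $\Theta_k^{late}$ as $\epsilon$ grows, and at large $k$
$$
\Theta_k-\Theta_k^{late}\sim\frac{\gamma\sqrt{1+\gamma^2\epsilon^4}}{4k^2}\,\exp\Big[-\frac{k^2}{\gamma}\arctan(\gamma\epsilon^2)\Big].
$$

**(ii) Hadamard condition.** The CPT-invariant states of low energy are Hadamard for all Schwartz windows. For scalars this holds for $0\le\xi\le\frac16$, which is exactly the range in which the states always exist. For fermions, a compactly supported even window gives a Hadamard state if and only if it is smooth.

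**(iii) Bounds for all windows.** For every window not concentrated at $\tau=0$ and every $k>0$, the CPT-invariant fermionic state obeys
$$
0<-2\Theta_k<\arctan\frac{\gamma}{k^2},\qquad n_k^{late}\le n_k<n_k^{0},
$$
where $n_k^0$ is the spectrum of $\Theta_k=0$. The lower bound on $n_k$ is that of [2]. The upper bound is optimal. It also holds without CPT symmetry if the window lies in $\tau\ge0$.

The last result gives a lower limit on the dark matter mass. CPT invariance and the Hadamard condition alone give none.

Several of our tools are known in other settings. The fermionic mode equation is the Landau–Zener problem. Third-order equations for its populations, and their non-oscillatory behaviour on one side of the crossing, are discussed in [11]. The third-order equation we use for the fermionic energy also describes self-similar vortex filaments [12]. The quadratic identity of Section 5.4 is classical for third-order equations [13], and integrals like those of Section 5.1 are familiar from the proper-time treatment of a constant electric field [14].

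From now on we use units with $\gamma=1$, and write $\omega^2=k^2+\tau^2$ and $x=\epsilon^2$. Units are restored by $k^2\to k^2/\gamma$ and $x\to\gamma\epsilon^2$.

## 2. CPT-invariant scalar vacua and the Hadamard condition

The rescaled scalar modes obey $\varphi_k''+\omega^2\varphi_k=0$. Let $C$ and $S$ be the solutions with $C(0)=S'(0)=1$ and $C'(0)=S(0)=0$. The CPT-invariant vacua are defined by [3]
$$
\varphi_k=\frac{e^{\theta_k}}{\sqrt k}\,C-i\sqrt k\,e^{-\theta_k}S .
$$
Set $e_0[\varphi]=|\varphi'|^2+\omega^2|\varphi|^2$. As $\tau\to\infty$, the ratios $e_0[C]/\omega$ and $e_0[S]/\omega$ have positive limits $\ell_C$ and $\ell_S$ (Appendix A). The late-time particle number is given by $2+4n_k=\lim e_0[\varphi_k]/\omega$, so it is smallest for
$$
e^{4\theta_k^{late}}=k^2\ell_S/\ell_C. \tag{1}
$$

As in [3,4], we use the Hadamard condition in its momentum-space form, the adiabatic condition to all orders [15,16]. The states $\theta_k^{late}$ and $\Theta_k^{late}$ satisfy it [3,4]. Another CPT-invariant vacuum therefore satisfies it precisely when
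$$
\theta_k-\theta_k^{late}=O(k^{-\infty}),\qquad\text{respectively}\qquad\Theta_k-\Theta_k^{late}=O(k^{-\infty}). \tag{2}
$$
Here $O(k^{-\infty})$ means decay faster than any power.

Let $p=|\varphi|^2$ and $\eta=1-6\xi$. The energy density of a mode [4] is $\rho_k=e[\varphi_k]/4a^4$, with
$$
e[\varphi]=e_0[\varphi]+\eta\Big(\frac{p}{\tau^2}-\frac{p'}{\tau}\Big),\qquad e_0=\tfrac12p''+2\omega^2p. \tag{3}
$$
Following [3], we take windows $f^2=\tau^2g$ that vanish at the singularity. We let $g$ be a probability density of Schwartz class and write $\langle\cdot\rangle_g$ for the average. The energy density is even in $\tau$, so we may take $g$ even.

The smeared energy is proportional to $e^{2\theta_k}J_C/k+ke^{-2\theta_k}J_S$, where $J_C=\langle\tau^2e[C]\rangle_g$ and $J_S=\langle\tau^2e[S]\rangle_g$. If both are positive, the unique minimum is at
$$
e^{4\theta_k}=k^2J_S/J_C. \tag{4}
$$
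They are positive for $0\le\eta\le1$, because
$$
e[\varphi]=\Big|\varphi'-\frac{\eta\varphi}{\tau}\Big|^2+\Big(\omega^2+\frac{\eta(1-\eta)}{\tau^2}\Big)|\varphi|^2 .
$$
They remain positive at $k=0$, so the resulting modes are also regular in the infrared.

## 3. Smeared solutions of the quadratic mode equation

Both spins lead to the equation
$$
u'''+4\omega^2u'+4\sigma\tau u=0,\qquad\sigma=\pm1. \tag{5}
$$
The function $p$ satisfies it with $\sigma=+1$, as follows from (3) and $e_0'=2\tau p$. The fermionic energy will satisfy it with $\sigma=-1$. All the solutions we need are even, and they and their derivatives grow at most polynomially.

### 3.1 Gaussian windows

Let $\langle\cdot\rangle_x$ be the average with $G_x=(\pi x)^{-1/2}e^{-\tau^2/x}$. Put $A(x)=\langle u\rangle_x$ and denote $d/dx$ by a dot. Gaussian averages satisfy
$$
\frac{d}{dx}\langle v\rangle_x=\tfrac14\langle v''\rangle_x,\qquad\langle\tau v\rangle_x=\tfrac x2\langle v'\rangle_x . \tag{6}
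$$
In particular,
$$
\langle u''''\rangle_x=16\ddot A,\qquad\langle\tau u'\rangle_x=2x\dot A,\qquad\langle\tau^2u''\rangle_x=2x\dot A+4x^2\ddot A .
$$
Differentiating (5) once and averaging gives a closed equation in the width of the window:
$$
(1+x^2)\ddot A+\Big(k^2+\frac{3+\sigma}{2}\,x\Big)\dot A+\frac\sigma4A=0,\qquad A(0)=u(0),\quad\dot A(0)=\frac{u''(0)}4. \tag{7}
$$
In the variable $z=(1+ix)/2$ this is the hypergeometric equation. One solution is
$$
F_\sigma(x)={}_2F_1\Big(\frac12,\frac\sigma2;\frac{3+\sigma}{4}-\frac{ik^2}{2};\frac{1+ix}{2}\Big).
$$
Its complex conjugate is the solution regular at $z=1$. If the two were proportional, $F_\sigma$ would be entire in $z$. This is impossible, since its series does not terminate and so has radius of convergence one. Hence
$$
A(x)=\frac{\operatorname{Im}\big[F_\sigma(x)\big(A(0)\dot F_\sigma(0)^*-\dot A(0)F_\sigma(0)^*\big)\big]}{\operatorname{Im}\big[F_\sigma(0)\dot F_\sigma(0)^*\big]}. \tag{8}
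$$
Every Wronskian of (7) is a constant multiple of
$$
W_\sigma(x)=\tfrac12(1+x^2)^{-(3+\sigma)/4}\,e^{-k^2\arctan x}. \tag{9}
$$

### 3.2 Reduction of other windows to a Gaussian

Let $V$ be an even Schwartz function and $m(V)=\int V\,d\tau$. Then $\psi(\tau)=\int_{-\infty}^\tau\big(V-m(V)G_1\big)$ is an odd Schwartz function. We integrate by parts and use (5) in the form $-4k^2u'=u'''+4\tau^2u'+4\sigma\tau u$. This gives
$$
\int Vu\,d\tau=m(V)\langle u\rangle_1+\frac1{k^2}\int(TV)\,u\,d\tau,\qquad TV=-\tfrac14\psi'''-(\tau^2\psi)'+\sigma\tau\psi .
$$
The function $TV$ is even, Schwartz and independent of $k$, so the identity can be iterated any number of times. Thus, for even solutions with $|u_k|\le\text{const}\,(1+|\tau|)$ uniformly at large $k$,
$$
\langle u_k\rangle_1=O(k^{-\infty})\quad\Longrightarrow\quad\int Vu_k\,d\tau=O(k^{-\infty})\ \text{ for every Schwartz }V. \tag{10}
$$

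## 4. Scalar states of low energy at the Big Bang

Take $g=G_x$, the window used in [3]. From (3), (6) and $e_0'=2\tau p$, with $A=\langle p\rangle_x$, we find
$$
\langle\tau^2p\rangle_x=\tfrac x2A+x^2\dot A,\qquad\langle e_0\rangle_x=2(1+x^2)\dot A+(2k^2+x)A,
$$
and $\langle\tau^2e_0\rangle_x=\frac x2\langle e_0\rangle_x+x\langle\tau^2p\rangle_x$. Adding the term proportional to $\eta$ gives
$$
J=(\eta+k^2x+x^2)A+x(1-2\eta+2x^2)\dot A. \tag{11}
$$
The averages $A_C=\langle C^2\rangle_x$ and $A_S=\langle S^2\rangle_x$ are given by (8) with $\sigma=1$. Their data $(A(0),\dot A(0))$ are $(1,-k^2/2)$ and $(0,1/2)$. Equations (4), (8) and (11) are the exact state of low energy of the massive field.

As $x\to0$ we have $J_C=\eta+O(x)$ and $J_S=(1-\eta)x/2+O(x^2)$. If $\eta\notin[0,1]$, one of them is negative for narrow windows, and the energy is unbounded below. *The state therefore exists for all windows and all modes if and only if $0\le\xi\le\frac16$.* We assume this range from here on.

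To find the ultraviolet behaviour, put $R=k^2A_S/A_C$. By (9) and (11),
$$
\dot R=\frac{k^2W_+}{A_C^2},\qquad e^{4\theta_k}-R=\frac{k^2x(1-2\eta+2x^2)W_+}{A_CJ_C}. \tag{12}
$$
In Appendix A we show that $R(\infty)=e^{4\theta_k^{late}}=1+O(k^{-2})$. We also show that, at fixed $x>0$,
$$
A_C=\tfrac12+O(k^{-1}),\qquad J_C=\tfrac12k^2x+O(k),\qquad e^{4\theta_k^{late}}-R=\big[2+O(k^{-1})\big]e^{-k^2\arctan x}. \tag{13}
$$
Combining (12) and (13),
$$
\theta_k-\theta_k^{late}=\Big[\frac{x^2-2\eta}{2(1+x^2)}+O(k^{-1})\Big]e^{-k^2\arctan x}. \tag{14}
$$
The state is thus Hadamard. As a check, for $\eta=1$ and $\gamma\to0$ the leading term becomes $-e^{-k^2\epsilon^2}$, which is the tail of the massless solution of [3].

For a general Schwartz $g$, consider $u_k=k^2S^2-e^{4\theta_k^{late}}C^2$. It is uniformly bounded (Appendix A), and $\langle u_k\rangle_1$ is exponentially small by (13). Integrating (3) by parts gives
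$$
\big(e^{4\theta_k}-e^{4\theta_k^{late}}\big)J_C=\int\Big[\tfrac12(\tau^2g)''+2(k^2+\tau^2)\tau^2g+\eta(2g+\tau g')\Big]u_k\,d\tau .
$$
The right-hand side is $O(k^{-\infty})$ by (10), while $J_C=k^2\langle\tau^2\rangle_g+O(k)$. *Hence the state is Hadamard for every Schwartz $g$.*

## 5. Fermions

The normalized mode $h=(h_k^I,h_k^{II})$ of [3] satisfies $ih'=(k\sigma_1+\tau\sigma_3)h$, where the $\sigma_j$ are Pauli matrices. The unit vector $\vec s=h^\dagger\vec\sigma h$ then rotates according to
$$
s_1'=-2\tau s_2,\qquad s_2'=2\tau s_1-2ks_3,\qquad s_3'=2ks_2. \tag{15}
$$
The vacuum energy density of the mode is $\rho_k=-2E/a^4$, with $E=ks_1+\tau s_3$. Since $E'=s_3$ and $E''=2ks_2$, the function $E$ solves (5) with $\sigma=-1$.

A CPT-invariant vacuum has $h(0)=(e^{i\Theta_k},e^{-i\Theta_k})/\sqrt2$. With $\chi=-2\Theta_k$ this means $\vec s(0)=(\cos\chi,\sin\chi,0)$, and
$$
E=k\,(X\cos\chi+Y\sin\chi).
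$$
Here $X$ and $Y$ are the even solutions of (5) with $X(0)=1$, $X''(0)=0$ and $Y(0)=0$, $Y''(0)=2$. From $|E'|\le1$ we get
$$
|X-1|\le|\tau|/k,\qquad|Y|\le|\tau|/k. \tag{16}
$$

In this section a *window* is any probability measure $w$ with $\langle|\tau|\rangle_w<\infty$. The case $dw=f^2d\tau$ is that of [3]. The CPT-invariant state of low energy maximizes $\langle E\rangle_w$, so
$$
\chi=\arg\big(\langle X\rangle_w+i\langle Y\rangle_w\big). \tag{17}
$$
Only the even part of $w$ enters. We will see in Section 5.4 that $X>0$, so (17) is always well defined.

### 5.1 Particle production

For $\tau\ge0$ define
$$
\begin{pmatrix}s_1^+\\ s_2^+\end{pmatrix}=\frac k{\sqrt\pi}\int_0^{\pi/2}\begin{pmatrix}\sqrt{\cot\beta}\\ \sqrt{\tan\beta}\end{pmatrix}e^{-k^2\beta-\tau^2\tan\beta}\,d\beta,\qquad s_3^+=1-k^2\!\int_0^{\pi/2}\!e^{-k^2\beta}\operatorname{erfc}\big(\tau\sqrt{\tan\beta}\big)\,d\beta. \tag{18}
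$$
The first and third equations in (15) follow by differentiation. For $\tau>0$, integration by parts gives
$$
s_3^+=\frac{\tau}{\sqrt\pi}\int_0^{\pi/2}\big(\cot^{1/2}\!\beta+\tan^{3/2}\!\beta\big)e^{-k^2\beta-\tau^2\tan\beta}\,d\beta ,
$$
which is the second equation. Since $\vec s^{\,+}\to(0,0,1)$ as $\tau\to\infty$, this solution is the out-vacuum.

The particle number of any state is the constant $n_k=\frac12(1-\vec s\cdot\vec s^{\,+})$. At $\tau=0$ we have $s_3^+=e^{-\pi k^2/2}$ and $s_1^+,s_2^+>0$. Let $\chi_{late}\in(0,\pi/2)$ be the argument of $s_1^+(0)+is_2^+(0)$. For CPT-invariant states we recover the spectrum of [2,3] in the form
$$
n_k=n_k^{late}+\sqrt{1-e^{-\pi k^2}}\,\sin^2\frac{\chi-\chi_{late}}2,\qquad n_k^{late}=\frac{1-\sqrt{1-e^{-\pi k^2}}}{2}. \tag{19}
$$
In particular $\chi_{late}=-2\Theta_k^{late}$.

### 5.2 Gaussian states of low energy

The averages $\bar X=\langle X\rangle_x$ and $\bar Y=\langle Y\rangle_x$ solve (7) with data $(1,0)$ and $(0,1/2)$. Equation (8) gives the exact phase:
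$$
\tan2\Theta_k=\frac{\operatorname{Im}\big[F_-(x)F_-(0)^*\big]}{2\operatorname{Im}\big[F_-(x)\dot F_-(0)^*\big]},\qquad F_-(x)={}_2F_1\Big(\frac12,-\frac12;\frac{1-ik^2}2;\frac{1+ix}2\Big). \tag{20}
$$

With $x=\sinh t$ and $\mu=e^{k^2\arctan x}$, equation (7) reads
$$
A_{tt}+k^2\operatorname{sech}t\;A_t=\tfrac14A,\qquad\text{that is,}\qquad(\mu A_t)_t=\tfrac14\mu A. \tag{21}
$$
It follows that $\bar X$ is increasing and $\bar X\ge1$. The Wronskian (9) then yields
$$
\frac{d}{dx}\tan\chi=\frac{e^{-k^2\arctan x}}{2\sqrt{1+x^2}\,\bar X^2}>0. \tag{22}
$$
As $\tau\to\infty$ we have $E/\omega\to\vec s\cdot\vec s^{\,+}$. Thus $kX/\omega\to s_1^+(0)$ and $kY/\omega\to s_2^+(0)$, and so $\bar Y/\bar X\to\tan\chi_{late}$ as $x\to\infty$. *For every $k>0$, the angle $\chi$ increases strictly from $0$ to $\chi_{late}$ with the width of the window.* This proves the behaviour observed numerically in Figure 1 of [3].

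Integrating (22) from $x$ to infinity, we find in Appendix B that, for fixed $x\ge0$,
$$
\chi_{late}-\chi=\frac{\sqrt{1+x^2}}{2k^2}\,e^{-k^2\arctan x}\big[1+O(k^{-2})\big]. \tag{23}
$$
The state is therefore Hadamard for every $x>0$. By (19), its spectrum has the tail
$$
n_k\sim\frac{1+x^2}{16k^4}\,e^{-2k^2\arctan x}.
$$
The exponent interpolates between the power law of $\Theta_k=0$ and the factor $e^{-\pi k^2}$ of [2].

### 5.3 Ultraviolet regularity for general windows

Let $D_k=X\sin\chi_{late}-Y\cos\chi_{late}$. By (16) and (17), any window has $\chi=O(k^{-1})$ and
$$
\langle D_k\rangle_w=\big[1+O(k^{-1})\big]\sin(\chi_{late}-\chi). \tag{24}
$$
For $w=G_1$ this is exponentially small by (23). Applying (10) to $D_k$, we conclude that *every Schwartz window gives a Hadamard state.*

There is a sharp converse. If $w$ is even and compactly supported, then for every real $\nu$
$$
\int_1^\infty k^{2\nu+4}\,n_k\,dk<\infty\quad\Longleftrightarrow\quad w\in H^\nu(\mathbb R), \tag{25}
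$$
where $H^\nu$ is the Sobolev space. The proof is in Appendix B. For a Hadamard state all these moments are finite, so $w$ lies in every $H^\nu$. *Such a window therefore gives a Hadamard state if and only if it is smooth.*

The case $\nu=-\frac12$ measures the energy of the created particles. The window $\delta(\tau)$ just fails to lie in $H^{-1/2}$, in agreement with the logarithmic divergence found in [3] for $\Theta_k=0$.

### 5.4 Bounds valid for every window

We now prove that, for all $k>0$ and all $w\ne\delta$,
$$
0<\chi<\arctan k^{-2}<2\chi_{late}. \tag{26}
$$

For a real solution of (5) with $\sigma=-1$, define
$$
Q=2uu''-u'^2+4\omega^2u^2,\qquad\text{so that}\qquad Q'=16\,\tau u^2 .
$$
The solutions $u=Y$ and $u=X-k^2Y$ both have $Q(0)=0$, and both are positive for small $\tau>0$. Hence $Q>0$ for all $\tau>0$. Neither solution can vanish there, since a zero would give $Q=-u'^2\le0$. By evenness,
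$$
0<k^2Y(\tau)<X(\tau)\qquad\text{for all }\tau\ne0 .
$$
Averaging with $w$ proves the first two inequalities in (26).

For the third, let $y_0=\tan(\frac12\arctan k^{-2})=\sqrt{1+k^4}-k^2$, and suppose that $\tan\chi_{late}\le y_0$. By (22), the solution $A=y_0\bar X-\bar Y$ of (21) is then positive for all $t\ge0$. The function $r=A_t/A$ is therefore finite for all $t\ge0$, and it satisfies
$$
r_t=\tfrac14-r^2-k^2r\operatorname{sech}t .
$$
Let $r_-<0<r_+$ be the roots of $r^2+k^2r-\frac14$. Then $r(0)=-1/(2y_0)=r_-$, and $d=r_--r$ obeys
$$
d_t=d\,(d+r_+-r_-)+k^2(1-\operatorname{sech}t)\,(d+|r_-|),\qquad d(0)=0 .
$$
The right-hand side is a multiple of $d$ plus a source that is positive for $t>0$. Thus $d>0$ for $t>0$, and then $d_t\ge d^2$. So $d$ diverges at a finite $t$, a contradiction. This proves (26).

By (26) we have $|\chi-\chi_{late}|<\chi_{late}$. Inserting this in (19) gives
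$$
\boxed{\,n_k^{late}\le n_k<n_k^0\quad\text{for all }k>0\text{ and all windows }w\ne\delta\,} \tag{27}
$$
where $n_k^0=\frac12\big(1-s_1^+(0)\big)$ is the spectrum of $\Theta_k=0$. Wide and narrow Gaussians show that neither bound can be improved at any $k$.

The upper bound does not require the continuation through the singularity. Let $w\ne\delta$ be supported in $\tau\ge0$, and minimize the energy over all $\vec s(0)$, with no CPT constraint. We can write $\langle E\rangle_w=\vec P\cdot\vec s(0)$, where $|\vec P|\le\langle\omega\rangle_w$ because $|E|\le\omega$. For the out-vacuum, (15) and (18) give
$$
\Big(\frac{E^+}{\omega}\Big)'=-\frac{k}{2\omega^3}\,(s_2^+)'>0\qquad(\tau>0).
$$
Hence $\vec P\cdot\vec s^{\,+}(0)=\langle E^+\rangle_w>s_1^+(0)\langle\omega\rangle_w\ge s_1^+(0)|\vec P|$. In particular $\vec P\ne0$. The minimizer is $\vec s(0)=\vec P/|\vec P|$, and it again satisfies $n_k<n_k^0$.

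## 6. The mass of the dark matter candidate

Suppose, as in [2,3], that the dark matter consists of stable right-handed neutrinos created only by this mechanism. Their comoving density is $(\gamma/\pi)^{3/2}I$, and the observed abundance fixes $M^{5/2}I$:
$$
I=\frac1{\sqrt\pi}\int_0^\infty k^2n_k\,dk,\qquad M=M_{late}\Big(\frac{I_{late}}{I}\Big)^{2/5},
$$
with $I_{late}=0.01276$ [2,3].

Among general CPT-invariant Hadamard states, $M$ can be arbitrarily small. Indeed, one may take $\chi=\chi_{late}+\pi$, so that $n_k\ge\frac12$, on any bounded range of momenta. For states of low energy, (27) gives instead
$$
\boxed{\,M_0<M\le M_{late},\qquad M_0=M_{late}\,(I_{late}/I_0)^{2/5}\,} \tag{28}
$$
where $I_0$ is computed with $n_k^0$. The bound $M>M_0$ also holds for the one-sided windows of Section 5.4.

For Gaussian windows, (19), (22) and dominated convergence show that $M$ is a continuous, strictly increasing function of the dimensionless width $x$. Its limits are $M_0$ and $M_{late}$. Each intermediate mass therefore occurs for exactly one $x$.

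The endpoint $M_0$ can be evaluated without numerical integration. We use $1=\frac{k}{\sqrt\pi}\int_0^\infty\beta^{-1/2}e^{-k^2\beta}d\beta$ and (18) to write $n_k^0$ as an integral over $\beta$ with a positive integrand. Integrating over $k$ first,
$$
I_0=\frac1{4\pi}\left[\int_0^{\pi/2}\frac{1-\sqrt{\beta\cot\beta}}{\beta^{5/2}}\,d\beta+\frac23\Big(\frac2\pi\Big)^{3/2}\right]=\frac{(2/\pi)^{3/2}}{4\pi}\left[\frac23+\sum_{j\ge1}\frac{c_j}{2j-\frac32}\right],
$$
where $1-\sqrt{\beta\cot\beta}=\sum_jc_j(2\beta/\pi)^{2j}$.

The series of $1-\beta\cot\beta$ and of $1-\sqrt{1-v}$ have non-negative coefficients, so $c_j\ge0$. The limit $\beta\to\pi/2$ gives $\sum_jc_j=1$. The first three coefficients are
$$
c_1=\frac{\pi^2}{24},\qquad c_2=\frac{\pi^4}{640},\qquad c_3=\frac{79\pi^6}{967680}.
$$
The terms with $j\ge4$ contribute between $0$ and $\frac2{13}(1-c_1-c_2-c_3)$ to the last bracket. That bracket thus lies between $1.5674$ and $1.6226$, and
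$$
0.0633<I_0<0.0656 .
$$
This is slightly above the numerical value $0.06305$ quoted in [3]. It gives $M_0\approx2.5\times10^8$ GeV.

## 7. Conclusions

In a radiation-dominated universe, the Gaussian averages that determine a state of low energy obey a hypergeometric equation in the width of the window. This gives the states proposed in [3,4] exactly, for massive scalars and fermions. It also gives their exponential approach to the late-time vacuum at large momentum, from which the Hadamard property follows for all Schwartz windows.

For fermions, the dependence of the abundance on the window is confined to a known range. Every CPT-invariant state of low energy creates at least as many particles in each mode as the vacuum of [2], and no more than the instantaneous vacuum $\Theta_k=0$. For a free field on this background, with no other production channel, the neutrino mass lies between about $2.5\times10^8$ GeV and $4.8\times10^8$ GeV. This interval cannot be narrowed without restricting the window.

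## Appendix A. Large momentum estimates for scalar fields

Let $\varphi$ be $C$ or $S$. The mode equation gives
$$
\Big(\frac{e_0}{\omega}+\frac{\tau}{\omega^3}\varphi\varphi'\Big)'=\Big(\frac{\tau}{\omega^3}\Big)'\varphi\varphi',\qquad|\varphi\varphi'|\le\frac{e_0}{2\omega}.
$$
The function $\tau/\omega^3$ vanishes at infinity, and its supremum and total variation are $O(k^{-2})$. Gronwall's inequality has two consequences. At fixed $k$, the ratio $e_0/\omega$ tends to a positive limit $\ell_\varphi$. At large $k$, uniformly in $\tau$,
$$
e_0[C]=k\omega\big[1+O(k^{-2})\big],\qquad e_0[S]=\frac\omega k\big[1+O(k^{-2})\big].
$$
Hence $C^2$ and $k^2S^2$ are uniformly bounded and $CC'=O(k)$. Equations (1) and (3) then give $\theta_k^{late}=O(k^{-2})$ and $J_C=k^2\langle\tau^2\rangle_g+O(k)$.

Since $2\omega^2\varphi^2=e_0-(\varphi\varphi')'$, we have
$$
A_\varphi(y)=\Big\langle\frac{e_0}{2\omega^2}\Big\rangle_y+\int\varphi\varphi'\Big(\frac{G_y}{2\omega^2}\Big)'d\tau .
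$$
The last term is at most $\sup|\varphi\varphi'|/(k^2\sqrt{\pi y})$ in absolute value.

First fix $k$ and let $y\to\infty$. Then $\langle1/\omega\rangle_y$ is of order $y^{-1/2}\ln y$, and bounded ranges of $\tau$ contribute only $O(y^{-1/2})$. So $A_\varphi\sim\frac12\ell_\varphi\langle1/\omega\rangle_y$, and (1) gives $R(\infty)=e^{4\theta_k^{late}}$.

Next fix $x>0$ and let $k$ be large. Then
$$
A_C(y)=\tfrac12\langle k/\omega\rangle_y\big[1+O(k^{-2})\big]+O\big(k^{-1}y^{-1/2}\big).
$$
This gives $A_C=\frac12+O(k^{-1})$ on $[x,x+1]$. Since $k/\omega\ge(1+\tau^2)^{-1/2}$, it also gives $A_C(y)\ge c\,y^{-1/2}\ln(2+y)$ for all $y\ge x$, with $c>0$ independent of $k$. By (12),
$$
e^{4\theta_k^{late}}-R(x)=\frac{k^2}2\int_x^\infty\frac{e^{-k^2\arctan y}}{(1+y^2)A_C(y)^2}\,dy .
$$
The interval $[x,x+1]$ contributes $[2+O(k^{-1})]e^{-k^2\arctan x}$. The remainder is $O(k^2e^{-k^2\arctan(x+1)})$, because $\int^\infty dy/(y\ln^2y)$ converges. This proves (13).

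## Appendix B. Large momentum estimates for spin-½ fields

*Proof of (23).* By (7), the function $v=\dot{\bar X}/\bar X\ge0$ satisfies
$$
(1+x^2)(\dot v+v^2)+(k^2+x)v=\tfrac14,\qquad v(0)=0 .
$$
It cannot exceed $1/(4k^2)$, since $\dot v<0$ at that value. Thus $1\le\bar X\le e^{x/4k^2}$.

For $t\ge t_k=\operatorname{arsinh}k^2$, the function $\mu$ in (21) varies by a factor of at most $e$. Integrating (21) twice gives $\bar X\ge1+(t-t_k)^2/(8e)$ on that range. Hence $\int_0^\infty\bar X^{-2}dt=O(\ln k)$.

Now integrate (22) from $x$ to infinity. On $[x,x+1]$ we have $\bar X=1+O(k^{-2})$, and one integration by parts gives the right-hand side of (23). The remainder is $O(e^{-k^2\arctan(x+1)}\ln k)$. This proves (23) with $\tan\chi_{late}-\tan\chi$ on the left. The case $x=0$ shows that $\chi_{late}\sim1/(2k^2)$. Replacing the tangents by the angles therefore costs only a relative error $O(k^{-4})$.

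*Proof of (25).* Write $Lu=u'''+4\tau^2u'-4\tau u$. Define real polynomials $d_j$ and $b_j$ by $d_0=b_0=1$, $b_{-1}=0$ and, for $j\ge1$,
$$
4d_j'=-Ld_{j-1},\qquad8b_j'=-6b_{j-1}''-8\tau^2b_{j-1}-Lb_{j-2},\qquad d_j(0)=b_j(0)=0 .
$$
The $d_j$ are even and $b_j$ has parity $(-1)^j$. The functions
$$
U=\sum_{j=0}^Nk^{-2j}d_j,\qquad Z=\operatorname{Re}\Big[e^{2ik\tau}\sum_{j=0}^N(ik)^{-j}b_j\Big]
$$
are even and solve (5) up to $O(k^{1-N})$ on compact intervals.

Fix an interval $[-\tau_0,\tau_0]$ with $\tau_0>0$ that contains the support of $w$, and fix an integer $K$. The linear map $\vec s\mapsto(E,E',E'')$ and its inverse are polynomially bounded in $k$ there, and $\vec s$ evolves by rotations. By variation of constants, for $N$ large enough, $U$ and $Z$ lie within $O(k^{-K})$ of the exact solutions with the same initial data.

The data $(u(0),u''(0))$ are $(1,O(k^{-2}))$ for $U$ and $(1,-4k^2+O(1))$ for $Z$. Those of $D_k$ are bounded. So $D_k=\alpha_kZ+\lambda_kU+O(k^{-K})$ with bounded coefficients.

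Average this relation with a smooth window supported in the interval. The averages of $Z$ and $D_k$ are $O(k^{-\infty})$, the latter by Section 5.3, while the average of $U$ tends to one. Hence $\lambda_k=O(k^{-K})$. Setting $\tau=0$ then gives $\alpha_k=\sin\chi_{late}+O(k^{-K})$. With $\widehat w(q)=\int e^{iq\tau}dw$, we obtain
$$
\frac{\langle D_k\rangle_w}{\sin\chi_{late}}=\widehat w(2k)+\sum_{j=1}^N(ik)^{-j}\,\widehat{b_jw}(2k)+O(k^{2-K}).
$$

By (19), (24) and $\chi_{late}\sim1/(2k^2)$, the moment in (25) is finite exactly when the left-hand side lies in $L^2([1,\infty),k^{2\nu}dk)$. The error term lies in this space for large $K$. If $w\in H^{\nu-1}$, each $b_jw$ is also in $H^{\nu-1}$, and the sum lies in this space too. Thus (25) holds whenever $w\in H^{\nu-1}$, which proves the implication from right to left.

Conversely, a finite moment for $\nu$ implies finite moments for all smaller indices. Every finite measure belongs to $H^{-1}$. Starting from an index $\nu-j\le-1$ and raising it one unit at a time gives $w\in H^\nu$.
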